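# Counting rounds of measurement and feedback: an exact classification of matrix product states and a no-go theorem for one round

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of rounds of measurement and feedback (MF) is a basic cost of constant-depth state preparation. Li, Mitra, and Lu bounded it from above for matrix product states (MPSs) with pushable defects, and showed that their scheme is complete for left-conditioned feedback. We determine the minimal number of rounds for translation-invariant MPSs whose branches have nonvanishing weight, allowing the feedback to depend arbitrarily on the outcomes. The answer is zero, one, or two. One round suffices if and only if all branches have the same *type*, meaning that the nonzero Jordan blocks of their transfer matrices agree up to phases. Otherwise, the best one-round fidelity is asymptotically the largest total weight of a single type, even with constant-probability post-selection and $N^{1-\zeta}$ ancilla qubits per site. For example, the superposition of a product state and the AKLT state takes depth $\Theta(\log N)$ with one round and constant depth with two. In two dimensions the same obstruction gives a polynomial depth separation.

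## I. Introduction

Local measurements followed by feedback allow a shallow circuit to create long-range entanglement [2–4]. Each round requires readout and classical communication across the system, so one would like to know how many rounds a target state needs.

For MPSs, most known constant-depth protocols rely on defects that can be pushed through the local tensor. Refs. [5–8] study fusion measurements from this viewpoint and derive constraints on the states they can produce. Li, Mitra, and Lu [1] iterate the pushing of incomplete sets of defects and obtain classes of states preparable in zero, one, or two rounds. Their scheme is complete for open chains with left-conditioned feedback. They leave open whether that restriction matters, and their round counts are upper bounds.

For general translation-invariant MPSs, Malz *et al.* [9] achieve error $\epsilon$ in depth $O(\log(N/\epsilon))$ with one round, or in depth $O(\log\log(N/\epsilon))$ with a growing number of rounds. Murota *et al.* [10] obtain exact preparation with the same scaling in $N$. When the ancilla density is allowed to grow, constant depth and a constant number of rounds become very powerful [12,13]. Deciding which tensor networks admit efficient local MF protocols is posed as an open problem in Ref. [11].

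In this work we find the exact round count for translation-invariant MPSs (Table I). The main step is a no-go theorem for arbitrary one-round protocols. Given its own outcomes, a large region occupies a low-dimensional subspace. Within that subspace it can recognize the type of a branch without knowing the feedback. Distant regions would recognize types independently of each other, so one round cannot superpose different types.

We match this bound with explicit circuits. Their feedback is left-conditioned, so for these targets the restriction in Ref. [1] costs no additional round.

| Branches | Minimal rounds | Example | Sections |
|---|---|---|---|
| One, with zero correlation length | 0 | Cluster state | II |
| All of the same type, other than the above | 1 | Any normal MPS with nonzero correlation length; GHZ state | IV |
| At least two types | 2 | Product state + AKLT state | III, V |

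*Table I. Summary of results. The protocols are exact. They are deterministic with open boundaries and succeed with probability at least $1/2-o(1)$ on a ring. As in Ref. [1], ancillas must end disentangled.*

Section II introduces the targets and two tools for unitary circuits. Section III gives a two-round protocol for every target, and Sec. IV reduces it to one round when the types agree. Section V proves the no-go theorem and the classification. Section VI contains examples, and Sec. VII lists open questions.

## II. State conversion with a finite-depth local unitary (FDLU)

Each site holds a physical qudit and ancillas, with total dimension at most $2^a$. A circuit of depth $\ell$ has $\ell$ layers of arbitrary nearest-neighbor gates, and on-site gates are free. It is an FDLU if $a$ and $\ell$ are bounded independently of $N$. The letters $c,C$ denote positive constants that may change from line to line.

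### A. Target states

Let $A=\bigoplus_{\alpha=1}^bA_\alpha$ be a tensor on a virtual space $\mathcal V$ of dimension $D$. The blocks are normal, and no two are related by a gauge transformation and a phase. We use the gauge $\sum_iA^{i\dagger}A^i=1$.

We need two standard facts [14]. Each $A_\alpha$ becomes injective after blocking. Moreover, the transfer matrix $T(\rho)=\sum_iA^i\rho A^{i\dagger}$ satisfies

$$
T=\Pi+E,\qquad \Pi(\rho)=\sum_\alpha \mathrm{Tr}(P_\alpha\rho)\,\sigma_\alpha,\qquad \Pi E=E\Pi=0. \tag{1}
$$

Here $P_\alpha$ projects onto block $\alpha$, $\sigma_\alpha$ is a full-rank density matrix on that block, and $E$ has spectral radius less than one.

With periodic (PBC) and open (OBC) boundary conditions, the targets are

$$
|A\rangle=\sum_{\mathbf i}\mathrm{Tr}(YA^{i_N}\cdots A^{i_1})|\mathbf i\rangle,\qquad
|A\rangle=\sum_{u,\mathbf i,v}\langle v|A^{i_N}\cdots A^{i_1}L|u\rangle\,|u,\mathbf i,v\rangle. \tag{2}
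$$

Here $Y=\sum_\alpha y_\alpha P_\alpha$ with $\sum_\alpha|y_\alpha|^2=1$, and $\mathrm{Tr}\,LL^\dagger=1$. Both may depend on $N$. After blocking, every translation-invariant MPS on a ring has the first form [14]. The second is the open chain of Ref. [1], with the right boundary matrix equal to the identity in our gauge.

The contribution of $A_\alpha$ is a *branch*, and we write $\psi_\alpha$ for its normalization. Its weight is $w_\alpha=|y_\alpha|^2$ for PBC and $w_\alpha=\mathrm{Tr}(P_\alpha LL^\dagger)$ for OBC. By Eq. (1), the unnormalized branches have Gram matrix $\mathrm{diag}(w_\alpha)+O(e^{-cN})$.

**Definition 1.** Let $E_\alpha$ be the restriction of $E$ to the diagonal block $\alpha$. The *type* $\tau_\alpha$ is the multiset of pairs $(|\lambda|,m)$, one for each Jordan block of $E_\alpha$ with eigenvalue $\lambda\ne0$ and size $m$.

The empty type corresponds to zero correlation length.

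### B. Regrouping transfer matrices

A *chain* is a cyclic sequence of completely positive (CP) maps between matrix algebras of bounded size. Choosing Kraus operators and contracting them gives an MPS, whose squared norm is the trace of the composed linear map. Two Kraus representations of one map differ by a unitary on the physical index, after padding with ancillas in $|0\rangle$. A chain therefore fixes its state up to on-site unitaries, a fact also used in Refs. [1,5,6].

Consequently, a local gate can split a site along a CP factorization, or merge neighboring sites by composing their maps. Splitting and then merging differently is the analogue for channels of Williams's elementary shift equivalence [15].

Fix a constant $q$ and write $N=2qM+N_0$ with $0\le N_0<2q$. The target is the chain of $M$ bulk maps $T^{2q}$, closed by the boundary map

$$
\mathcal X(\rho)=T^{N_0}(Y\rho Y^\dagger)\ \ \text{(PBC)},\qquad
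\mathcal X(\rho)=\mathrm{Tr}(\rho)\,T^{N_0}(LL^\dagger)\ \ \text{(OBC)}. \tag{3}
$$

For OBC, the trace sits at the right end and the initial operator at the left end, so no gate needs to join the ends. Splitting every bulk map and merging across the former borders gives the following lemma.

**Lemma 1.** Suppose that $T^{2q}=\mathcal R_j\mathcal L_j$ with CP factors, for $j=1,\dots,M$. Then an FDLU relates the target to the chain with bulk maps $\mathcal L_{j+1}\mathcal R_j$ for $1\le j<M$ and boundary map $\mathcal L_1\mathcal X\mathcal R_M$. Each gate depends only on the factors it touches.

The same operation shows that a chain with bulk maps $\rho\mapsto\mathrm{Tr}(\rho)\sigma$ is FDLU-preparable. These maps factor through $\mathbb C$, so regrouping leaves a product state.

### C. Perturbing the fixed point

Consider two spaces $\bigoplus_x\mathcal V_x$ and $\bigoplus_x\mathcal W_x$ with the same labels, each with a fixed full-rank density matrix $\sigma_x$ on every block. We again write $\Pi(\rho)=\sum_x\mathrm{Tr}(P_x\rho)\sigma_x$ for the map from one to the other.

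Call a linear map $\Delta$ *transverse* if it preserves Hermiticity, sends each matrix block $(x,y)$ to the block $(x,y)$, and obeys $\Delta(\sigma_x)=0$ and $\mathrm{Tr}[P_x\Delta(\cdot)]=0$. Positive powers of $E$ are transverse. For transverse maps,

$$
(\Pi+\Delta')(\Pi+\Delta)=\Pi+\Delta'\Delta. \tag{4}
$$

The Choi matrix of $\Delta$ is Hermitian and supported on $\bigoplus_x\mathcal V_x\otimes\mathcal W_x$. On this subspace the Choi matrix of $\Pi$ is $\bigoplus_x1\otimes\sigma_x$, which is positive definite. We conclude:

**Lemma 2.** There is an $\varepsilon>0$ such that $\Pi+\Delta$ is a quantum channel for every transverse $\Delta$ with $\|\Delta\|\le\varepsilon$.

## III. State preparation with two rounds of measurement and feedback

**Definition 2.** An *$r$-round protocol* applies $r+1$ circuits of depth at most $\ell$ to a product state, with a layer of single-site projective measurements between consecutive circuits. Each circuit may depend arbitrarily on all earlier outcomes. The protocol accepts a set of outcomes of total probability $p$. Its fidelity $\mathcal F$ is the mean squared overlap of the accepted outputs with the normalized target, tensored with ancillas in $|0\rangle$.

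The target is *$r$-round MF-preparable* if $\mathcal F=1$ is possible for all large $N$ with $a$, $\ell$, and $1/p$ bounded.

Any known product state of the ancillas can be reset by on-site gates. Allowing constant $p$ follows the convention of Ref. [1] for rings.

Choose $q$ so large that $\mathcal T_\pm=\Pi\pm E^q$ are channels. By Eq. (4), $T^{2q}=\mathcal T_z\mathcal T_z$ for either sign $z$. For any signs $z_1,\dots,z_M$, Lemma 1 thus relates the target to the chain with

$$
\text{bulk maps }\ \Pi+z_jz_{j+1}E^{2q},\qquad \text{boundary map }\ \mathcal T_{z_1}\mathcal X\mathcal T_{z_M}. \tag{5}
$$

Let $|B\rangle$ be the chain with boundary map $\mathcal T_+\mathcal X\mathcal T_+$ and $M-1$ bulk maps

$$
\Pi=\tfrac12\sum_{s=\pm}(\Pi+sE^{2q}). \tag{6}
$$

**First round.** The map $\Pi$ has Kraus operators $\sqrt{\sigma_\alpha}|u\rangle\langle v|$, with $u,v$ in block $\alpha$. Contracting them forces the same label $\alpha$ on every bulk site. For fixed $\alpha$, the rest of the state is a product of local clusters with total squared norm $w_\alpha$. Hence $|B\rangle$ has norm one and is obtained from $\sum_\alpha\sqrt{w_\alpha}|\alpha\cdots\alpha\rangle$ by an FDLU controlled on the labels. This GHZ state takes one deterministic round [1,2].

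**Second round.** Change the Kraus representation so that the sign $s$ in Eq. (6) is stored in a flag qubit, and measure the flags. Given outcomes $s_j$, set $z_1=+$ and $z_{j+1}=s_jz_j$. If $z_M=+$, the resulting chain is Eq. (5), and an FDLU converts it to the target.

For OBC, $\mathcal X\mathcal T_-=\mathcal X\mathcal T_+$ because channels preserve the trace, so every outcome succeeds. For PBC, half of the $2^{M-1}$ strings succeed, each with probability $2^{-(M-1)}\langle A|A\rangle$.

**Lemma 3.** Every target in Eq. (2) is 2-round MF-preparable, with $p=1$ for OBC and $p=\frac12+O(e^{-cN})$ for PBC.

The second round extends the conversion of the GHZ state into the deformed GHZ state in Ref. [1]. It plays the role of the post-selected correction map of Ref. [10], with the difference that both outcomes are usable.

## IV. All branches have the same type

Measuring out a GHZ state leaves a random shift of the branch label at each site. To merge the two rounds, we must measure the signs before this shift is known. We therefore pass to a chain in which all labels are equivalent.

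Let $\Gamma=\mathbb Z_3^b$, and identify branch $\alpha$ with the unit vector $x_\alpha\in\Gamma$. Set $\mathcal W=\bigoplus_{x\in\Gamma}\mathbb C^D$, with $\sigma_x$ maximally mixed. Let $\mathcal W'$ be the sum of the $b$ blocks labeled by the $x_\alpha$. Write $\mathcal S_\gamma$ for conjugation by the label shift $x\mapsto x+\gamma$. Appendix A proves the following.

**Lemma 4.** Suppose that $\tau_1=\dots=\tau_b$. There is a transverse map $\hat E$ on $\mathcal W$ that commutes with all $\mathcal S_\gamma$ and has spectral radius less than one. There are also transverse maps $G_m$ from $\mathcal V$ to $\mathcal W'$ and $\tilde G_m$ from $\mathcal W'$ to $\mathcal V$, bounded uniformly in $m\in\mathbb Z$, such that for $n\ge D^2$,

$$
\tilde G_mG_mE^n=E^n,\qquad G_{m+n}E^n\tilde G_m=\hat E^n|_{\mathcal W'}. \tag{7}
$$

For a large constant $q$, Lemma 2 shows that $\Pi\pm\hat E^{2q}$ and

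$$
\mathcal L_j^z=\Pi+zG_{2qj}E^q,\qquad \mathcal R_j^z=\Pi+zE^q\tilde G_{2qj}
$$

are channels for all $j$ and $z=\pm$. Equations (4) and (7) give

$$
\mathcal R_j^z\mathcal L_j^z=T^{2q},\qquad
\mathcal L_{j+1}^{z'}\mathcal R_j^z=(\Pi+zz'\hat E^{2q})|_{\mathcal W'}. \tag{8}
$$

Now let $|B\rangle$ be the chain on $\mathcal W$ with $M-1$ bulk maps

$$
\frac1{2|\Gamma|}\sum_{s=\pm}\sum_{\gamma\in\Gamma}\mathcal S_\gamma(\Pi+s\hat E^{2q})
=\mathrm{Tr}(\cdot)\,\frac{1_{\mathcal W}}{D|\Gamma|} \tag{9}
$$

and boundary map $\mathcal L_1^+\mathcal X\mathcal R_M^+$. For PBC, the input of the boundary map is first projected onto $\mathcal W'$. For OBC, the boundary map depends only on the trace of its input, which we take over all of $\mathcal W$. By Eq. (9) and Sec. II B, $|B\rangle$ is FDLU-preparable.

Store $(s,\gamma)$ in flags and measure them. Since the shifts commute with $\Pi\pm\hat E^{2q}$, a gauge transformation moves all of them to the input of the boundary map. The remaining bulk maps have block-diagonal Kraus operators, and the output of the boundary map lies in $\mathcal W'$. We may therefore restrict the bulk to $\mathcal W'$.

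Set $z_1=+$ and $z_{j+1}=s_jz_j$. If $z_M=+$ and $\sum_j\gamma_j=0$, then Eq. (8) and Lemma 1 give an FDLU from the measured state to the target.

For OBC, the final trace is insensitive to both $z_M$ and the total shift, so every outcome succeeds. For PBC, a fraction $1/(2|\Gamma|)$ of the strings succeeds, and each such string has squared norm $(2|\Gamma|)^{-(M-1)}\langle A|A\rangle$. Since

$$
\langle B|B\rangle=|\Gamma|^{-1}\sum_\alpha\mathrm{Tr}\,\mathcal X(\sigma_\alpha)=|\Gamma|^{-1},
$$

the success probability is $\langle A|A\rangle/2$.

**Lemma 5.** If all branches have the same type, the target is 1-round MF-preparable, with $p=1$ for OBC and $p=\frac12+O(e^{-cN})$ for PBC.

In Secs. III and IV, each correction depends only on products and sums of outcomes to its left. These values can be written into ancillas by on-site gates and used to control a fixed FDLU. The protocols thus fit the architecture of Ref. [1], with transversal left-conditioned feedback.

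## V. Branches have different types

### A. General obstruction to one round

Consider a one-round protocol on any lattice. Let $\Phi$ be the state before measurement, $Q_t$ the projector for the outcome string $t$, and $V_t$ the feedback circuit. Put $\Phi_t=Q_t\Phi$ and $p(t)=\|\Phi_t\|^2$.

Write the normalized target, including its ancillas, as $\Psi=\sum_{\alpha=1}^b\xi_\alpha\psi_\alpha$ with unit vectors $\psi_\alpha$. Partition the branches into classes $\theta$, and set $\Psi_\theta=\sum_{\alpha\in\theta}\xi_\alpha\psi_\alpha$.

**Lemma 6.** Let $I_1,\dots,I_k$ be disjoint regions and let $\eta>0$. Suppose that:

1. The reduced state of $\Phi$ on $\bigcup_iI_i$ is a product over the regions, with factors of rank at most $K$.
2. For all $i,t,t'$ and all $\alpha,\beta$ in different classes, the reduced states $\rho,\rho'$ of $V_t^\dagger\psi_\alpha$ and $V_{t'}^\dagger\psi_\beta$ on $I_i$ satisfy $\mathrm{Tr}\,\rho\rho'\le\eta$.

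Then

$$
\sqrt{\mathcal F}\le\max_\theta\|\Psi_\theta\|+\frac{\sum_\alpha|\xi_\alpha|}{\sqrt p}\left[(3/4)^{k/2}+k\sqrt{2bK}\,\eta^{1/4}\right]. \tag{10}
$$

*Proof.* Write $\phi_{t\alpha}=V_t^\dagger\psi_\alpha$, and let $t_i$ be the outcomes inside $I_i$. Although $V_t$ depends on all of $t$, we construct tests for the classes that depend only on $t_i$.

*Local tests.* Define

$$
\bar\rho_{i\theta}(t_i)=\sum_{\alpha\in\theta}\sum_tp(t|t_i)\,\mathrm{Tr}_{I_i^c}|\phi_{t\alpha}\rangle\langle\phi_{t\alpha}|.
$$

Let $R_{i\theta}(t_i)$ project onto its eigenvalues of size at least $\mu=2b\sqrt\eta$, and set $R_{i\theta}=0$ if $t_i$ never occurs. Since $R_{i\theta}\le\bar\rho_{i\theta}/\mu$, assumption 2 gives, for $\theta\ne\theta'$,

$$
\|R_{i\theta}R_{i\theta'}\|^2\le\mathrm{Tr}\,R_{i\theta}R_{i\theta'}\le b^2\eta/\mu^2=1/4.
$$

Any two projectors obey $\|R+R'\|\le1+\|RR'\|$. Hence $\|R_{i\theta}+R_{i\theta'}\|\le3/2$.

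*Inserting the tests.* Let $S_i(t_i)$ project onto the image under $Q_{t_i}$ of the support of $\Phi$ on $I_i$. It has rank at most $K$, and $S_i\Phi_t=\Phi_t$. It also commutes with the tests in other regions. For $\alpha\in\theta$, the Cauchy–Schwarz inequality gives

$$
\begin{aligned}
\sum_t\Big|\langle\phi_{t\alpha}|(1-R_{i\theta})\prod_{j<i}R_{j\theta}|\Phi_t\rangle\Big|^2
&\le\sum_tp(t)\,\|S_i(1-R_{i\theta})\phi_{t\alpha}\|^2\\
&\le\sum_{t_i}p(t_i)\,\mathrm{Tr}\big[S_i(1-R_{i\theta})\bar\rho_{i\theta}(1-R_{i\theta})\big]\le K\mu.
\end{aligned}
$$

Put $R_\theta=\prod_iR_{i\theta}$. Telescoping $1-R_\theta$ yields

$$
\Big(\sum_t|\langle\phi_{t\alpha}|\Phi_t\rangle|^2\Big)^{1/2}
\le\Big(\sum_t\|R_\theta\Phi_t\|^2\Big)^{1/2}+k\sqrt{K\mu}. \tag{11}
$$

*Independence.* By assumption 1,

$$
\sum_t\|R_\theta\Phi_t\|^2=\prod_i\nu_{i\theta},\qquad
\nu_{i\theta}=\sum_{t_i}\langle\Phi|Q_{t_i}R_{i\theta}Q_{t_i}|\Phi\rangle.
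$$

For $\theta\ne\theta'$ we have $\nu_{i\theta}+\nu_{i\theta'}\le3/2$, so $\nu_{i\theta}\nu_{i\theta'}\le(3/4)^2$. Thus $\prod_i\nu_{i\theta}\le(3/4)^k$ for every class except possibly one, which we call $\theta_0$.

Finally, $\sqrt{p\mathcal F}$ is the Euclidean norm of the amplitudes $\langle\Psi|V_t|\Phi_t\rangle$ over accepted $t$. The part $\Psi_{\theta_0}$ contributes at most $\sqrt p\,\|\Psi_{\theta_0}\|$. Bounding every other branch by Eq. (11) gives Eq. (10). ∎

### B. Optimal one-round fidelity

To apply Lemma 6, we need to know that shallow circuits cannot disguise the type of a branch. This is proved in Appendix B.

**Lemma 7.** Let $A_\alpha,A_\beta$ be normal tensors of different types. There is a constant $C$, depending only on these tensors, with the following property. Let $V,V'$ be depth-$\ell$ circuits with any number of ancillas, and let $I$ be an interval at distance at least $\ell+C$ from sites $1$ and $N$. Then the reduced states of $V\psi_\alpha$ and $V'\psi_\beta$ on $I$ satisfy

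$$
\mathrm{Tr}\,\rho\rho'\le C\exp\big(-|I|e^{-Cn_\ell}\big),\qquad n_\ell=e^{C(\ell+1)}. \tag{12}
$$

If the nonzero eigenvalues of $E_\alpha$ and $E_\beta$ have different multisets of moduli, counted with algebraic multiplicity, one can take $n_\ell=\ell+1$.

Fix $0<\zeta<1$ and suppose that $a\le N^{1-\zeta}$. Place $k=\lceil N^{\zeta/4}\rceil$ equally spaced intervals of length $\lfloor N/(4k)\rfloor$ in the middle half of the system.

For $\ell=O(\log N)$, their backward light cones are disjoint, so $\Phi$ factorizes over them. At most $2\ell$ gates cross the ends of an interval, each with operator Schmidt rank at most $4^a$. Hence $\log K=O(N^{1-\zeta}\log N)$.

If $e^{Cn_\ell}\le N^{\zeta/4}$, Lemma 7 gives $\log(1/\eta)=\Omega(N^{1-\zeta/2})$. The bracket in Eq. (10) is then at most $\exp(-cN^{\zeta/4})$. Moreover, $\|\Psi_\theta\|^2=\sum_{\alpha\in\theta}w_\alpha+O(e^{-cN})$. This proves the no-go theorem.

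**Theorem 1.** Group the branches by type, and let $w_*$ be the largest total weight of a group. For every $\zeta\in(0,1)$ there is a $c>0$ such that, for large $N$, every one-round protocol with $a\le N^{1-\zeta}$ and $\ell\le c\log\log N$ satisfies

$$
\sqrt{\mathcal F}\le\sqrt{w_*}+p^{-1/2}\exp(-cN^{\zeta/4}). \tag{13}
$$

If the branches are grouped only by their multisets of nonzero eigenvalue moduli, the corresponding bound holds for all $\ell\le c\log N$.

The value $w_*$ is attained asymptotically in constant depth, by applying Lemma 5 to the heaviest type. The logarithmic depth range cannot be extended beyond a constant factor, since one round and depth $O(\log(N/\epsilon))$ achieve error $\epsilon$ [9]. The ancilla range is nearly optimal too. With $a=O(N)$, one site can build the whole state and distribute it by one round of teleportation.

### C. Summary

It remains to identify the targets that need no measurement. Assume that the weights are bounded below by a positive constant.

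If $b=1$ and $\tau_1=\varnothing$, then $T^{2q}=\Pi$ for large $q$, and Sec. II B gives an FDLU. If $b=1$ and $\tau_1\ne\varnothing$, compare the target with a product state in Lemma 7. An FDLU preparation would make the purity of a long interval tend to zero, although its reduced state has rank at most $D^2$. This case is known from Ref. [9].

If $b\ge2$, some local observable has branch expectation values $o_\alpha$ that are not all equal. Its connected correlation at long distance approaches $\sum_\alpha w_\alpha o_\alpha^2-(\sum_\alpha w_\alpha o_\alpha)^2$, which is bounded away from zero. This also excludes an FDLU.

Together with Lemmas 3 and 5 and Theorem 1, these facts give the classification.

**Theorem 2.** Consider a target in Eq. (2) whose weights are bounded below by a positive constant. The least $r$ for which it is $r$-round MF-preparable is

$$
r=\begin{cases}
0&\text{if } b=1\text{ and }\tau_1=\varnothing,\\
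2&\text{if }\tau_\alpha\ne\tau_\beta\text{ for some }\alpha,\beta,\\
1&\text{otherwise.}
\end{cases}
$$

The minimum is attained with left-conditioned feedback, and deterministically for OBC.

## VI. Examples

### A. Normal states and invertible symmetry breaking: at most 1 round

Every normal MPS needs at most one round, whatever its pushing relations. This includes the normal members of the two-round classes in Ref. [1]. It also includes the normal members of the $Z\leftrightarrow X$ family, which was suspected there to be unpreparable.

Branches permuted transitively by an on-site symmetry have similar transfer matrices, so their superpositions need one round. The state $|+\rangle^{\otimes N}+|\mathrm{cluster}\rangle$ has two branches of empty type. It also needs one round, in agreement with Refs. [1,7].

### B. Product state plus AKLT state: 2 rounds

On a spin-1 ring, consider the equal-weight superposition of $|0\rangle^{\otimes N}$ and the AKLT state. The first branch has empty type. The second has three Jordan blocks of size one with eigenvalue $-1/3$.

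Each branch alone takes at most one round, and two rounds prepare their superposition exactly in constant depth. With one round and bounded $a$ and $1/p$, any constant fidelity above $1/2$ requires depth $\Omega(\log N)$.

### C. Kramers–Wannier symmetry breaking: 2 rounds

For real $\kappa$, Kramers–Wannier duality exchanges the states

$$
e^{\kappa\sum_jZ_jZ_{j+1}}|+\rangle^{\otimes N}
\qquad\text{and}\qquad
e^{\kappa\sum_jX_j}\big(|0\rangle^{\otimes N}+|1\rangle^{\otimes N}\big)
$$

up to normalization. The sum of the two normalized states is an eigenstate of the duality, with three branches of asymptotic weights $\frac12,\frac14,\frac14$. The last two branches are product states.

At $\kappa=0$, the first branch is also a product state, and one round suffices. For $\kappa\ne0$, its type is $\{(|\tanh2\kappa|,1)\}$, as follows from the Ising matrix $(e^{2\kappa ss'})_{s,s'=\pm1}$. Two rounds are then necessary, and the optimal one-round fidelity tends to $1/2$. Breaking a non-invertible symmetry can thus cost one more round than breaking an on-site symmetry.

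### D. Product state plus toric code: 2 rounds

On a $\Lambda\times\Lambda$ torus, let $|\mathrm{TC}\rangle\propto\prod_v(1+A_v)|\mathbf 0\rangle$, where $A_v$ are the $X$-type stars. Add a flag qubit to each site and consider

$$
\big(|\mathbf 0\rangle_{\rm flag}|\mathbf 0\rangle+|\mathbf 1\rangle_{\rm flag}|\mathrm{TC}\rangle\big)/\sqrt2.
$$

Two rounds prepare this state deterministically in constant depth. First prepare the flags in a GHZ state. For every star but one, extract its syndrome into an ancilla if the local flag is $1$, and put that ancilla in $|+\rangle$ if the flag is $0$. Then measure these ancillas. All syndromes are equally likely in both branches, and the usual $Z$ corrections act trivially on $|\mathbf 0\rangle$.

For one round, take a fixed number $k$ of well-separated squares of side $\Theta(\Lambda)$. Counting boundary gates gives $\log K=O(a\ell\Lambda)$, while Appendix C gives $\log(1/\eta)=\Omega(\Lambda^2/\ell^2)$. Suppose that $a\ell^3=o(\Lambda)$ and that $p$ is bounded below. Taking $\Lambda\to\infty$ and then $k\to\infty$ in Lemma 6 gives $\mathcal F\le\frac12+o(1)$. At bounded ancilla density, one round therefore requires depth $\Omega(\Lambda^{1/3})$.

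## VII. Discussion and outlook

The minimal number of MF rounds for a translation-invariant MPS can be read from the Jordan forms of its branch transfer matrices. One round creates both arbitrary correlations within a normal branch and long-range order among branches of one type. A second round is needed exactly when different types are superposed. Several questions remain.

1. Our lower bound requires disentangled ancillas. Does it survive, at bounded ancilla density, if an arbitrary entangled ancilla state may be discarded after the feedback?
2. When two branches differ only in Jordan block sizes, the one-round depth lies between $\Omega(\log\log N)$ and $O(\log N)$. What is its true order?
3. Our ring protocols succeed with probability close to $1/2$. When can they be made exact and deterministic without an additional round?
4. Equation (2) excludes inhomogeneous MPSs and open chains with triangular tensors, such as the $W$ state. Is there an MPS whose minimal round count is finite and larger than two?

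## Appendix A: Proof of Lemma 4

We define the maps block by block.

**Off-diagonal blocks.** For $\alpha\ne\beta$, let $G_m=G$ pad a matrix in block $(\alpha,\beta)$ with zeros to size $D\times D$. Let $\tilde G_m=\tilde G$ be the corresponding truncation. On block $(x_\alpha,x_\beta)$, set $\hat E=GE\tilde G$. Since $\tilde GG=1$, Eq. (7) holds there.

The differences $x_\alpha-x_\beta$ are nonzero and distinct for distinct ordered pairs. We may therefore copy this map to every block $(x,y)$ with $x-y=x_\alpha-x_\beta$. Set $\hat E=0$ on the remaining off-diagonal blocks. The result commutes with shifts and preserves Hermiticity.

**Diagonal blocks.** Regard $E_\alpha$ as a real linear map on Hermitian matrices. Let $\mathcal U_\alpha$ be the range of $E_\alpha^{D^2}$, and let $\pi_\alpha$ project onto it along the kernel of $E_\alpha^{D^2}$. The elements of $\mathcal U_\alpha$ are traceless, and $\pi_\alpha(\sigma_\alpha)=0$.

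On $\mathcal U_\alpha$, write $E_\alpha=\Theta_\alpha H_\alpha$, where $\Theta_\alpha$ multiplies the generalized eigenspace of $\lambda$ by $\lambda/|\lambda|$. Both factors are real, because nonreal eigenspaces come in conjugate pairs. They commute, and all integer powers of $\Theta_\alpha$ are uniformly bounded. The Jordan form of $H_\alpha$ is $\tau_\alpha$, so the $H_\alpha$ are all similar over $\mathbb R$.

Choose a subspace $\mathcal U$ of traceless Hermitian $D\times D$ matrices with the common dimension of the $\mathcal U_\alpha$, and let $\pi$ be its orthogonal projection. There are a map $H$ on $\mathcal U$ and isomorphisms $J_\alpha:\mathcal U_\alpha\to\mathcal U$ with $J_\alpha H_\alpha=HJ_\alpha$. Set $\hat E=H\pi$ on every diagonal block of $\mathcal W$. On block $\alpha$, set

$$
G_m=J_\alpha\Theta_\alpha^{-m}\pi_\alpha,\qquad \tilde G_m=\Theta_\alpha^mJ_\alpha^{-1}\pi.
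$$

This is the standard bounded change of frame, or Lyapunov transformation, that removes eigenvalue phases. After complex-linear extension, these maps are transverse and uniformly bounded. They satisfy $\tilde G_mG_m=\pi_\alpha$ and $G_{m+n}E_\alpha^n\tilde G_m=H^n\pi$, which gives Eq. (7).

Every nonzero eigenvalue of $\hat E$ has the modulus of an eigenvalue of $E$, so its spectral radius is less than one. ∎

## Appendix B: Proof of Lemma 7

We find a difference on one window and amplify it over many windows. Ref. [9] uses this strategy to separate a normal MPS from product states.

Let $\omega_\alpha$ be the infinite-chain state of $A_\alpha$, with ancillas in $|0\rangle$. For an operator $O$ on an interval, first take its expectation in the ancillas and then define

$$
T_O(\rho)=\sum_{\mathbf i,\mathbf j}\langle\mathbf j|O|\mathbf i\rangle A_\alpha^{\mathbf i}\rho A_\alpha^{\mathbf j\dagger}.
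$$

Then $\omega_\alpha(O)=\mathrm{Tr}\,T_O(\sigma_\alpha)$. The map $T_O$ is CP if $O\ge0$. Since the blocked tensor is an isometry, $\|T_O(\rho)\|_1\le\|O\|\|\rho\|_1$. The same definitions apply to $\beta$.

### 1. Singular values

A Jordan block of size $m$ and eigenvalue $\lambda\ne0$ is similar to $\lambda\,\mathrm{Sym}^{m-1}\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The singular values of $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ are of order $n$ and $1/n$. The $n$th power of the block therefore has singular values of order

$$
|\lambda|^nn^{m-1},\quad|\lambda|^nn^{m-3},\quad\dots,\quad|\lambda|^nn^{1-m}.
$$

For $n\ge D^2$, the $u$th largest singular value thus obeys $\mathrm{sv}_u(E_\alpha^n)\asymp(\lambda_u^\alpha)^nn^{e_u^\alpha}$. Here the pairs $(\lambda_u^\alpha,e_u^\alpha)$ of moduli and exponents are listed in decreasing lexicographic order and padded with $(0,0)$. This list determines the type: for each modulus, repeatedly remove the longest string of exponents.

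After exchanging $\alpha$ and $\beta$ if necessary, one of two cases holds. If the multisets of moduli differ, some $u$ has $\lambda_u^\beta>\lambda_u^\alpha$. Otherwise, some $u$ has $\lambda_u^\beta=\lambda_u^\alpha>0$ and $e_u^\beta>e_u^\alpha$.

For $n\ge8\ell+2D^2$, consider the ratio $\mathrm{sv}_u(E_\beta^n)/\mathrm{sv}_u(E_\alpha^{n-4\ell})$. In the first case it is infinite or at least $ce^{cn-C\ell}$. In the second it is at least $cne^{-C\ell}$. For any fixed $C_1$, we can therefore choose such an $n\le Cn_\ell$ with

$$
\mathrm{sv}_u(E_\beta^n)\ge2C_1\,\mathrm{sv}_u(E_\alpha^{n-4\ell}). \tag{B1}
$$

### 2. One window

Let $A_\beta$ be injective on $q_0$ sites, and let $\{h_i\}$ be an orthonormal basis of its virtual matrices. Injectivity makes $O\mapsto T_O$ surjective onto all linear maps. There are thus fixed $q_0$-site operators $f_i,g_j$ with

$$
T_{f_i}(\sigma_\beta)=h_i,\qquad \mathrm{Tr}\,T_{g_j}(\rho)=\mathrm{Tr}(h_j^\dagger\rho).
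$$

Place $g_j$ to the right of $f_i$, with a gap of $n$ sites. Their matrix of connected correlations in $\omega_\beta$ is exactly $E_\beta^n$. The same holds for $V'f_iV'^\dagger$ and $V'g_jV'^\dagger$ in the state $\omega_\beta(V'^\dagger\cdot V')$.

Now evaluate the latter observables in $\omega_\alpha(V^\dagger\cdot V)$. After conjugation by $V$, they are separated by at least $n-4\ell$ sites. Their connected correlation matrix is therefore $X_{\rm out}E_\alpha^{n-4\ell}X_{\rm in}$. The bound on $T_O$ gives $\|X_{\rm out}\|\|X_{\rm in}\|\le C_1$, with $C_1$ independent of $\ell$ and $a$.

Let $\delta$ be the trace distance between the two states on the window of $n+2q_0+2\ell$ sites containing these observables. Weyl's inequality gives

$$
\mathrm{sv}_u(E_\beta^n)\le C_1\,\mathrm{sv}_u(E_\alpha^{n-4\ell})+C\delta.
$$

By Eq. (B1), $\delta\ge\delta_0:=e^{-Cn}$. Every such window therefore supports a projector whose expectation in the first state exceeds that in the second by at least $\delta_0$.

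### 3. Many windows

Lemma 2 implies

$$
(1-\epsilon_g)\Pi_\alpha\le T_\alpha^g\le(1+\epsilon_g)\Pi_\alpha,\qquad\epsilon_g=Ce^{-cg},
$$

in the CP order, where the subscript denotes restriction to block $\alpha$. Let $O_1,\dots,O_J$ be positive operators on intervals separated by gaps of at least $g$, and at distance at least $C$ from sites $1$ and $N$. Apply the upper bound to each gap, including the two next to the boundary map, and apply the lower bound to the norm. This gives

$$
\langle\psi_\alpha|O_1\cdots O_J|\psi_\alpha\rangle\le2(1+\epsilon_g)^J\prod_j\omega_\alpha(O_j). \tag{B2}
$$

The same holds for $\beta$.

Choose $g=O(n)$ so that $\epsilon_g\le\delta_0^2/4$. Place $J\ge\lfloor|I|/(Cn)\rfloor$ windows in $I$, separated by $g+2\ell$ sites. Measure their distinguishing projectors, and compare the number of positive outcomes with the midpoint of its two infinite-chain means.

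By Eq. (B2) and Hoeffding's inequality, this test errs on either state with probability at most

$$
2(1+\epsilon_g)^Je^{-J\delta_0^2/2}\le2e^{-J\delta_0^2/4}=:\epsilon'.
$$

If $R$ is the projector of the test, then

$$
\sqrt{\mathrm{Tr}\,\rho\rho'}\le\|\sqrt\rho\,R\sqrt{\rho'}\|_2+\|\sqrt\rho\,(1-R)\sqrt{\rho'}\|_2\le2\sqrt{\epsilon'}.
$$

Substituting $\delta_0=e^{-Cn}$ and $n\le Cn_\ell$ proves Eq. (12). ∎

## Appendix C: Overlap bound for the toric code

We use the loop argument of Haah [16] and of Li, Lee, and Yoshida [17], written so that it allows arbitrary ancillas. The flags are in a product state within each branch and count as ancillas.

Let $V,V'$ have depth $\ell\ge1$, and set $W=V^\dagger V'$. In a window of side $O(\ell)$, take rectangular stabilizer loops $Z_1Z_2$ and $X_1X_2$ that cross twice. Choose the arcs so that $Z_1$ and $X_1$ cross once, and the endpoints of all arcs are a large multiple of $\ell$ away from the other loop. Let a tilde denote conjugation $W^\dagger(\cdot)W$.

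Suppose that both loops change $W|0\rangle$ by at most $\epsilon$ in norm. Then $\|\tilde Z_1|0\rangle-\tilde Z_2|0\rangle\|\le\epsilon$. Project $\tilde Z_1|0\rangle$ onto $|0\rangle$ outside the support of $\tilde Z_2$. This changes it by at most $\epsilon$ and yields $u_Z|0\rangle$, where $u_Z$ is a contraction supported near the endpoints of $Z_1$. Define $u_X$ in the same way.

The operator $u_Z$ commutes with $\tilde X_1$ and $u_X$, and $u_X$ commutes with $\tilde Z_1$. Hence both $\tilde X_1\tilde Z_1|0\rangle$ and $\tilde Z_1\tilde X_1|0\rangle$ lie within $2\epsilon$ of $u_Zu_X|0\rangle$. These two unit vectors are opposite, so $\epsilon\ge1/2$. One of the loops therefore has outcome $-1$ in $W|0\rangle$ with probability at least $1/16$.

A square of side $\Theta(\Lambda)$ contains $J=\Omega(\Lambda^2/\ell^2)$ such loops with disjoint light cones. Let $R$ project onto their common $+1$ eigenspace, conjugated by $V$. The reduced state $\rho$ of $V|\mathrm{TC}\rangle$ obeys $\rho\le R$, while the loop outcomes are independent in the reduced state $\rho'$ of $V'|0\rangle$. Therefore

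$$
\mathrm{Tr}\,\rho\rho'\le\mathrm{Tr}\,R\rho'\le(15/16)^J.
$$
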